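\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sib}{\mathbf\Sigma}
\newcommand{\x}{\mathsf x}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\Vab}{\mathcal V^\dagger_{\mathrm{ab}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

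\begin{document}

\title[Modular functors without the abelian twist]{Modular functors from
conformal field theory without the abelian twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersen and Ueno that the spaces of
vacua of a simple Lie algebra, at any positive level, form a modular functor.
The connection which a Lagrangian subspace determines in the bundle of vacua is
already flat. No twisting line bundle is therefore needed, and flatness also
provides the normalization of the gluing isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the second of the three papers \cite{AU1,AU2,AU3}, Andersen and Ueno attach a
functor $V^{\fg}_\ell$ to each simple Lie algebra $\fg$ and each positive integer
$\ell$, and prove that it is a modular functor in the sense of Segal and Walker.
Here we give a simpler proof of this theorem, for all $\fg$ and $\ell$. From
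conformal field theory we use only the results of Tsuchiya, Ueno and Yamada listed
in Theorem \ref{TUY}, on which \cite{AU2} also rests. From \cite{AU1,AU2} we take
only the definitions.

We first outline the argument. A Lagrangian subspace $L$ of the first homology
determines a normalized bidifferential, and hence a connection $\nabla^L$ in the
bundle of vacua over Teichm\"uller space. In \cite{AU2} this connection is treated
as projectively flat, and is corrected by a fractional power of a line bundle. The
line bundle comes from a second conformal field theory, for which propagation,
factorization, sewing and a preferred section are developed in \cite{AU1}.

We show instead that \emph{$\nabla^L$ is flat}. If two tangent vectors are
represented by vector fields with disjoint poles, the curvature is the difference
of two expressions for the same double residue. So the vector space of a surface
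can be defined as the space of parallel sections of the bundle of vacua itself. A
change of $L$ multiplies parallel sections by a power of a determinant of periods,
and the choice of its logarithm accounts for Wall's cocycle.

Flatness also settles gluing. The sewing series of a parallel section is parallel
up to a scalar one-form. This form is closed because the connection is flat, so it
has a unique integrating factor equal to $1$ on the nodal curves. Each
compatibility required of the gluing isomorphism then reduces to the remark that
two proportional parallel sections are equal if their ratio tends to $1$.

There are other routes from vacua to modular functors. Bakalov and Kirillov
\cite{BK}, following Beilinson, Feigin and Mazur, use $D$-modules twisted by the
determinant bundle and specialize them to the boundary of moduli space. Damiolini
and Woike \cite{DW} extend this to strongly rational vertex operator algebras. The
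simplest earlier treatment known to us is Looijenga's \cite{Lo}, which also
reproves the results of \cite{TUY}. He computes the curvature with Fock
representations and obtains a local system on the $\C^*$-bundle of the determinant
line. Our construction needs no Fock space, determinant bundle or twisted
$D$-module, and it gives Walker's axioms directly.

Several of our computations have well-known antecedents. Lemma \ref{rauch} is a
form of Rauch's variational formula \cite{Ra}. The symmetry behind Theorem
\ref{flat} is the one used by Kokotov and Korotkin \cite{KK} to define the Bergman
tau function. Its symplectic meaning, and the formula of Lemma \ref{change}, are
found in \cite{BKN}; the latter formula also appears in \cite{Ue,AU2}. The role of
a Lagrangian choice in integrating the connection is discussed in \cite{Te}. Lemma
\ref{maslov} is a version of the classical expression of the Maslov index by
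angles \cite{LV,CLM}. The sewing series and its differential equation are due to
\cite{TUY}, and the scalar term is worked out in \cite{Gui,GZ}. We prove all of
these in the form we need. Our contribution is to combine them so as to remove the
twist and to normalize the gluing.

Section \ref{axioms} states the axioms, and Sections \ref{teich} and \ref{vacua}
collect the results we quote. Flatness is proved in Section \ref{connection}, and
the dependence on $L$ is determined in Section \ref{lagr}. The functor is
constructed in Section \ref{construction} and identified with that of \cite{AU2}
in Section \ref{abelian}. Section \ref{gluing} treats gluing, and the theorem
follows in Section \ref{verification}. The Appendix contains a standard lemma on
differentials near a nodal curve.

\section{The axioms for a modular functor}\label{axioms}

We use Walker's form \cite{Wa} of Segal's axioms \cite{Se}, as in \cite{AU2}.

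A \emph{marked surface} $\Sib$ consists of a closed oriented surface $\Sigma$,
finitely many points each carrying a tangent ray, and a \emph{Lagrangian}
$L\subset H_1(\Sigma,\Z)$. This means a direct sum of maximal isotropic subgroups,
one for each component. A morphism is a pair $(f,s)$, where $s\in\Z$ and $f$ is an
isotopy class of diffeomorphisms respecting orientations, points and rays.
Morphisms compose by
\begin{equation}\label{comp}
(f_2,s_2)(f_1,s_1)=\bigl(f_2f_1,\ s_1+s_2-\sigma((f_2f_1)_*L_1,f_{2*}L_2,L_3)\bigr).
\end{equation}
Under disjoint union the Lagrangians and the integers are added.

Here $\sigma$ is Wall's invariant of three Lagrangians in a real symplectic space
\cite{Wall,CLM}. It is additive under direct sums and satisfies
$\sigma_{123}=\sigma_{023}-\sigma_{013}+\sigma_{012}$, where
$\sigma_{ijk}=\sigma(L_i,L_j,L_k)$. In the plane $\C$,
\[
\sigma(\R,e^{i\theta_1}\R,e^{i\theta_2}\R)=\operatorname{sign}(\theta_2-\theta_1),
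\qquad 0<\theta_1,\theta_2<\pi .
\]
(For the opposite sign convention, invert $\kappa$ in Definition \ref{defV}.)

To \emph{glue} $\Sib$ at an ordered pair $(p^-,p^+)$ of marked points, replace each
of them by its circle of rays, and identify the two circles by an orientation
reversing projective linear map matching the given rays. These gluing maps form a
contractible set, so the resulting surfaces are related by canonical isotopy
classes of diffeomorphisms. We write $\Sib^\#$ for the result of gluing one or
several pairs. Its Lagrangian $L^\#$ is generated by the gluing circles and by the
cycles of $\Sigma$ which avoid the glued points and represent classes in $L$. If
$K$ is the span of the gluing circles, then $L^\#/K=L$. A morphism $(f,s)$
respecting the pairs induces a morphism $(f^\#,s)$.

Fix a finite set of labels, with an involution $\mu\mapsto\mu^\dagger$ and a
trivial label $0=0^\dagger$. A labeling $\lambda$ assigns a label to each marked
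point, and morphisms preserve labels.

\begin{definition}
A \emph{modular functor} is a functor $V$ from labeled marked surfaces to finite
dimensional complex vector spaces with the following structure and properties.
\begin{itemize}
\item[MF1] There are natural, associative isomorphisms from $V$ of a disjoint
union to the tensor product of the spaces of its two parts.
\item[MF2] There are isomorphisms
$\bigoplus_\mu V(\Sib,\mu,\mu^\dagger,\lambda)\cong V(\Sib^\#,\lambda)$. Those for
different pairs commute. They are compatible with disjoint unions, with gluing of
morphisms, and with the canonical identifications for different gluing maps.
\item[MF3] $\dim V(\emptyset)=1$.
\item[MF4] A sphere with one point, labeled $\lambda$, has a space of dimension
$\delta_{\lambda,0}$.
\item[MF5] A sphere with two points, labeled $\lambda$ and $\mu$, has a space of
dimension $\delta_{\lambda,\mu^\dagger}$.
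\end{itemize}
\end{definition}

\section{Teichm\"uller space and families of pointed curves}\label{teich}

A \emph{family} $\gF$ is a proper flat map $\pi:\cC\to U$ of complex manifolds
whose fibers $C_t$ are nodal curves, possibly disconnected, together with disjoint
sections $p_j$ avoiding the nodes and holomorphic fiber coordinates $z_j$ centered
along them. We require at least three marked points on each irreducible component
of each fiber. The family is \emph{smooth} if there are no nodes.

Call a marked surface $\Sib$ \emph{full} if each component has at least three
marked points. A family \emph{on} $\Sib$ is a smooth family with a locally constant
isotopy class of orientation preserving diffeomorphisms $\Sigma\to C_t$, taking
the points to the $p_j$ and the rays to those of $\partial/\partial z_j$. If we
retain of the coordinates only the vectors $\partial/\partial z_j$, such families
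are classified by a complex manifold $\cT_{\Sib}$ with a universal family. It is
the universal cover of the bundle of nonzero tangent vectors at the marked points
over the classical Teichm\"uller space. In particular it is contractible.

Let $C$ be a smooth curve with a Lagrangian $L$. A holomorphic differential on $C$
is determined by its periods along $L$, and these are arbitrary. There is a unique
symmetric bidifferential $B=B_L$ which is holomorphic off the diagonal, has zero
periods along $L$, and is locally of the form
\[
B(x,y)=\Bigl(\frac1{(x-y)^2}+H(x,y)\Bigr)dx\,dy,\qquad H\text{ holomorphic}.
\]
It varies holomorphically in smooth families \cite[Chapter II]{Fay}. We put
$S(x)=6H(x,x)$, and write $S_j$ or $S^L_j$ for this function in the coordinate
$z_j$.

\section{The sheaf of vacua}\label{vacua}

Fix $\fg$ and $\ell$. The labels are the dominant integral weights of level at most
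$\ell$, and $\mu^\dagger$ is the highest weight of the dual representation. Let
$\cH_\mu=\bigoplus_{d\ge0}\cH_\mu(d)$ be the integrable highest weight module of
level $\ell$, and write $\x(n)=\x\otimes z^n$ for $\x\in\fg$. We denote the
Sugawara operators by $T_n$ and their central charge by $c$. The operator $T_0$
acts on $\cH_\mu(d)$ by a scalar $\Delta_\mu+d$, and the vacuum vector
$|0\rangle\in\cH_0$ is killed by $T_n$ for $n\ge-1$. Define $T[\xi]$ for a Laurent
series $\xi$ by $T[z^{n+1}]=T_n$. Then
\begin{equation}\label{vir}
\begin{aligned}
[T[\xi],\x\otimes f]&=-\x\otimes\xi f',\\
[T[\xi],T[\eta]]&=-T[\xi\eta'-\eta\xi']+\tfrac c{12}\Res\xi'''\eta .
\end{aligned}
\end{equation}

For each $\mu$ fix a perfect graded pairing of $\cH_\mu$ with $\cH_{\mu^\dagger}$
under which $\x(n)$ is adjoint to $-\x(-n)$. Then $T_n$ is adjoint to $T_{-n}$. Let
$e_{\mu,d}\in\cH_\mu(d)\otimes\cH_{\mu^\dagger}(d)$ be the tensor dual to the
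pairing.

For a family $\gF$ with labels $\lambda=(\lambda_j)$ put
$\cH_\lambda=\bigotimes_j\cH_{\lambda_j}$. The Lie algebra
$\fg(\gF)=\fg\otimes\pi_*\cO_\cC(*\sum p_j)$ acts on $\cH_\lambda\otimes\cO_U$
through Laurent expansion in the $z_j$. The sheaf of \emph{covacua}
$\cV_\lambda(\gF)$ is the sheaf of coinvariants, and its dual
$\cV^\dagger_\lambda(\gF)$ is the sheaf of \emph{vacua}. The same definitions apply
to a single curve with at least one marked point on each irreducible component.

\begin{theorem}[{\cite{TUY}, see also \cite[Chapters 3--5]{Ue}}]\label{TUY}
\leavevmode
\begin{enumerate}
\item The sheaf $\cV_\lambda(\gF)$ is coherent, its fiber at $t$ is the space of
covacua of $C_t$, and it is locally free if $\gF$ is smooth.
\item If a point labeled $0$ is added to a smooth curve, then
$v\mapsto v\otimes|0\rangle$ induces an isomorphism of covacua, called
propagation.
\item Let $C'$ be obtained from $C$ by identifying two marked points to a node,
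and suppose every irreducible component retains a marked point. Then
$\Psi\mapsto\Psi(e_{\mu,0}\otimes\cdot)$ is an isomorphism
$\bigoplus_\mu\cV^\dagger_{\mu,\mu^\dagger,\lambda}(C)\to\cV^\dagger_\lambda(C')$.
\item Let a meromorphic vector field on a smooth curve have poles only at the
marked points, with expansions $\xi_j\,\partial/\partial z_j$. Then
$\sum_j\bigl(T[\xi_j]-\frac c{12}\Res\xi_jS_j\bigr)$ acts as zero on covacua. Here
$T[\xi_j]$ acts on the $j$-th factor.
\item For $\mathbb P^1$ with one or two marked points, the spaces of vacua have
the dimensions prescribed in MF4 and MF5.
\end{enumerate}
\end{theorem}

\section{The flat connection in the bundle of vacua}\label{connection}

Let $\gF$ be a family on $\Sib$ and $X$ a holomorphic vector field on $U$. Let
$P_1$ be a set of sections meeting every component. Locally on $U$, the field $X$
has a meromorphic lift $\tilde X$ to $\cC$ with poles only along $P_1$, because
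$R^1\pi_*\Theta_{\cC/U}(NP_1)=0$ for large $N$. In the coordinates $(t,z_j)$ write
$\tilde X=X+\xi_j\,\partial/\partial z_j$. Following \cite{TUY,Ue}, put
\begin{equation}\label{conn}
\nabla^L_X=X-\sum_jT[\xi_j]+\frac c{12}\sum_j\Res\xi_jS_j .
\end{equation}
By \eqref{vir} we have $[\nabla^L_X,\x\otimes f]=\x\otimes\tilde Xf$, so this
operator acts on covacua. There it is independent of the lift, by Theorem
\ref{TUY}(4). It is thus a connection, and we use the same symbol for the dual
connection on vacua.

The value of \eqref{conn} at $t$ involves the lift only along $C_t$, so $\nabla^L$
commutes with base change. It also commutes with propagation: choose $\tilde X$
holomorphic at the new point, so that $T[\xi]|0\rangle=0$ and $\Res\xi S=0$ there.

The Lie derivative $\Lie_{\tilde X}$ acts on relative differentials, and it
differentiates their periods along $X$. On bidifferentials we let it act in both
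variables.

\begin{lemma}\label{rauch}
Let $\omega$ be a relative holomorphic differential with constant periods along
$L$. Then, for $x,y\notin P_1$,
\begin{align}
(\Lie_{\tilde X}\omega)(x)&=-\sum_{j\in P_1}\Res_{z=p_j}\xi_j(z)\,\omega(z)B(x,z),
\label{r1}\\
(\Lie_{\tilde X}B)(x,y)&=-\sum_{j\in P_1}\Res_{z=p_j}\xi_j(z)\,B(z,y)B(x,z).
\label{r2}
\end{align}
In a fiber coordinate in which $\tilde X=X+\xi\,\partial/\partial z$ is
holomorphic, the restriction of $6\Lie_{\tilde X}B$ to the diagonal is
\begin{equation}\label{q}
q_X=X(S)+\xi S'+2\xi'S+\xi''' .
\end{equation}
\end{lemma}

\begin{proof}
The Lie derivative of $dx\,dy/(x-y)^2$ has coefficient
\[
\frac{\xi'(x)+\xi'(y)}{(x-y)^2}-\frac{2(\xi(x)-\xi(y))}{(x-y)^3}.
\]
This is holomorphic and equals $\xi'''/6$ on the diagonal. So $\Lie_{\tilde X}B$
has no pole on the diagonal, and adding the Lie derivative of $H\,dx\,dy$ gives
\eqref{q}.

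As differentials in $x$, both sides of \eqref{r1} are holomorphic off $P_1$, have
the polar part of $d(\xi_j\omega)$ at $p_j$, and have zero periods along $L$. Hence
they agree. The same argument, with $B(\cdot,y)$ in place of $\omega$, proves
\eqref{r2}.
\end{proof}

\begin{theorem}\label{flat}
The connection $\nabla^L$ is flat.
\end{theorem}

\begin{proof}
Divide the sections into two disjoint sets $P_1,P_2$, each meeting every
component. Lift $X$ with poles along $P_1$ and components $\xi_j$, and lift $Y$
with poles along $P_2$ and components $\eta_j$. Then $[\tilde X,\tilde Y]$ lifts
$[X,Y]$ and has components $X\eta-Y\xi+\xi\eta'-\eta\xi'$. By \eqref{vir}, the
curvature on $(X,Y)$ is $c/12$ times
\[
\sum_j\Res_{p_j}\bigl(\xi'''\eta+\eta X(S)-\xi Y(S)-(\xi\eta'-\eta\xi')S\bigr).
\]
At a point of $P_2$ the term $\xi Y(S)$ is holomorphic, and integration by parts
turns the summand into $\Res\eta q_X$. In the same way, at a point of $P_1$ it is
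$-\Res\xi q_Y$. By \eqref{r2}, the sums $\sum_{P_2}\Res\eta q_X$ and
$\sum_{P_1}\Res\xi q_Y$ both equal
\[
-6\sum_{i\in P_1}\sum_{j\in P_2}\Res_{z=p_i}\Res_{x=p_j}\xi_i(z)\eta_j(x)B(x,z)^2 .
\]
The order of the residues is immaterial since $p_i\ne p_j$.
\end{proof}

\section{Change of the Lagrangian subspace}\label{lagr}

Let $L,L'$ be two Lagrangians for a smooth curve $C$. Integration identifies
$H_1(C,\R)$ with the dual of the space of holomorphic differentials. This gives it
a complex structure $J$. By Riemann's bilinear relations, $J$ preserves the
intersection form and $x\cdot Jx>0$ for $x\neq0$. Hence
$H_1(C,\R)=L_\R\oplus JL_\R=L\otimes\C$, and the inclusion of $L'$ defines an
isomorphism
\[
m:L'\otimes\C\to L\otimes\C,\qquad \int_x\omega=\int_{mx}\omega
\quad\text{for holomorphic }\omega .
\]
Its determinant in integral bases is well defined up to sign.

\begin{lemma}\label{change}
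On vacua, $\nabla^{L'}=\nabla^L-\frac c2\,d\log\det m$.
\end{lemma}

\begin{proof}
Take bases $(b_a)$ of $L$ and $(b_a')$ of $L'$, with dual bases $(\omega_a)$ and
$(\omega'_a)$ of holomorphic differentials. The matrix of $m$ is
$M_{ak}=\int_{b'_a}\omega_k$, and $\omega_a'=\sum_k(M^{-1})_{ka}\omega_k$. Put
$\beta_a(y)=\int_{b'_a}B_L(\cdot,y)$. The difference $B_L-B_{L'}$ is holomorphic,
so its periods along $L'$ show that it equals $\sum_a\omega'_a(x)\beta_a(y)$.
Integrating \eqref{r1} gives $XM_{ak}=-\sum_j\Res\xi_j\omega_k\beta_a$. Therefore
\[
X\log\det M=-\sum_{j,a}\Res\xi_j\omega'_a\beta_a
=\frac16\sum_j\Res\xi_j(S_j^{L'}-S_j^L).
\]
Now use the dual of \eqref{conn}.
\end{proof}

We next choose a logarithm. For $x=u+Jv$ and $y=u'+Jv'$ in $L'_\R$, with
$u,v,u',v'\in L_\R$, put
\[
Q(x,y)=(mx)\cdot y=u\cdot Jv'+i\,v\cdot Jv' .
\]
This form is symmetric because $x\cdot y=0$. It descends to $(L'/L\cap L')_\R$,
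where its imaginary part is positive definite. On the convex set of complex
symmetric matrices with positive definite real part, take the continuous branch of
$\arg\det$ which vanishes on real matrices. It is invariant under real changes of
basis. Define
\[
\varphi(L,L')=\arg\det(-iQ),\qquad
\vartheta(L,L')=\log|\det m|+i\varphi(L,L').
\]
The map $m$ is the identity on $L\cap L'$, and the intersection form makes
$(L/L\cap L')_\R$ dual to $(L'/L\cap L')_\R$. So $\det Q$ is a real multiple of
$\det m$, and
\begin{equation}\label{argdet}
\varphi(L,L')\equiv\arg\det m\pmod{\pi/2}.
\end{equation}
In a family, $\vartheta$ is therefore holomorphic and $d\vartheta=d\log\det m$. It
is additive under disjoint unions, and $\vartheta(L,L)=0$.

\begin{lemma}\label{maslov}
$\vartheta(L_1,L_2)+\vartheta(L_2,L_3)
=\vartheta(L_1,L_3)-\frac{i\pi}2\sigma(L_1,L_2,L_3)$.
\end{lemma}

\begin{proof}
The real parts agree since $m_{12}m_{23}=m_{13}$. The number
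$\nu_{123}=\varphi_{12}+\varphi_{23}-\varphi_{13}$ is defined for any three real
Lagrangians and any compatible $J$. By \eqref{argdet} it lies in $\frac\pi2\Z$. As
the compatible $J$ form a connected set, it does not depend on $J$. We must show
that $\nu=-\frac\pi2\sigma$.

Both sides satisfy the cocycle identity. Choosing $L_0$ transverse to
$L_1,L_2,L_3$, we reduce to a triple $(L_0,L_1,L_2)$ with $L_0$ transverse to the
other two. Then $L_2$ is the graph of a symmetric map $L_1\to L_0\cong L_1^*$.
Diagonalizing this map splits the triple into triples of lines in planes, and we
choose $J$ to respect the splitting. By additivity it remains to treat the lines
$\R$, $e^{i\theta_1}\R$, $e^{i\theta_2}\R$ in $\C$.

If $L'=e^{i\theta}L$ with $0<\theta<\pi$, then $Q=e^{i\theta}\sin\theta$ and
$\varphi(L,L')=\theta-\pi/2$. So $\nu_{012}$ is $-\pi/2$, $0$ or $\pi/2$ according
as $\theta_1<\theta_2$, $\theta_1=\theta_2$ or $\theta_1>\theta_2$.
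\end{proof}

\section{The geometric construction of the modular functor}\label{construction}

Suppose first that $\Sib$ is full. Locally on $\cT_{\Sib}$, choose coordinates
inducing the given tangent vectors. Two choices $z,z'$ over $U$ are joined by the
family with coordinates $z+s(z'-z)$ over $U\times\C$. By Theorem \ref{flat},
parallel transport in $s$ identifies the two flat bundles. These identifications
are transitive, since three choices lie in one family over $U\times\C^2$. We obtain
a flat bundle $\cV^\dagger_\lambda$ on $\cT_{\Sib}$, which pulls back to
$\cV_\lambda^\dagger(\gF)$ for every family $\gF$ on $\Sib$.

Let $W(\Sib,\lambda)$ be its space of parallel sections. As $\cT_{\Sib}$ is
contractible, evaluation at any curve on $\Sib$ maps $W(\Sib,\lambda)$
isomorphically onto the space of vacua of that curve.

Now let $\Sib$ be arbitrary. An \emph{auxiliary set} $A$ is a finite set of new
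points with rays, labeled $0$, with at least three on each component. Put
$W_A=W(\Sib\cup A,\lambda)$. For $A\subset A'$, propagation gives isomorphisms
$W_{A'}\to W_A$, which compose correctly. Thus $W_A$ and $W_{A'}$ are identified
through $W_{A\cup A'}$ when $A$ and $A'$ are disjoint, and transitively so for three
pairwise disjoint sets. Given finitely many auxiliary sets, there is another one
disjoint from them all. So these identifications extend uniquely to a transitive
system on all the $W_A$. We define $V(\Sib,\lambda)$ to be the resulting space.

A diffeomorphism $f$ respecting orientations, points, rays and labels induces, by
transport of structure, an isomorphism $f_*$ onto the space of the target surface
with Lagrangian $f_*L$.

\begin{lemma}
The map $f_*$ depends only on the isotopy class of $f$.
\end{lemma}

\begin{proof}
It suffices to show that an isotopy $f_t$ with $f_0=\mathrm{id}$ acts trivially for
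small $t$. Fix $A$. By cutting off the generating vector field, write $f_t=g_th_t$,
where the isotopy $g_t$ is supported in small discs around $A$ and $h_t$ is the
identity near $A$. Then $h_t$ acts trivially on $W_A$, and $g_t$ acts trivially on
$W_{A'}$ for any $A'$ outside the discs.
\end{proof}

\begin{definition}\label{defV}
Put $\kappa=e^{i\pi c/4}$. For a morphism $(f,s):\Sib_1\to\Sib_2$ let
\[
V(f,s)=\kappa^s\exp\bigl(\tfrac c2\vartheta(f_*L_1,L_2)\bigr)\,f_* .
\]
\end{definition}

By Lemma \ref{change} this takes parallel sections to parallel sections. By Lemma
\ref{maslov} it respects the composition law \eqref{comp}. So $V$ is a functor.

For a disjoint union, Teichm\"uller space is a product and $\fg(\gF)$ is a direct
sum. The covacua and the connection \eqref{conn} are then tensor products, whence
\begin{equation}\label{union}
V(\Sib_1\sqcup\Sib_2,\lambda_1\sqcup\lambda_2)
=V(\Sib_1,\lambda_1)\otimes V(\Sib_2,\lambda_2).
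\end{equation}
This identification is associative, and it is natural because $\vartheta$ and $s$
are additive.

\section{The preferred section of the bundle of abelian vacua}\label{abelian}

The only purpose of this section is to identify $V$ with the functor
$V^\fg_\ell$ of \cite{AU2}. The latter is defined by a line bundle $\Vab$ with a
connection depending on $B$, and a nowhere vanishing section $s(L)$ of its square.
The fiberwise universal cover based at $s(L)$ defines a power $(\Vab)^\beta(L)$,
with a tautological section $s(L)^{\beta/2}$. The space
$V^\fg_\ell(\Sib,\lambda)$ consists of the parallel sections of
$\cV_\lambda^\dagger\otimes(\Vab)^\beta(L)$, after points labeled $0$ have been
added if necessary.

In \cite{AU2} the base is divided by positive rescalings of the tangent vectors,
which does not affect parallel sections. The bundle $\cV^\dagger_\lambda$ is patched
there by the action of coordinate changes which integrates $\xi\mapsto-T[\xi]$,
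$\xi\in z^2\C[[z]]$. This is also our patching, since along $z+s(z'-z)$ formula
\eqref{conn} reads $\partial_s-\sum T[\xi_j]$ with $\xi_j$ of this form.

The abelian data are determined by the case of a connected curve of genus $g$ with
one marked point, which we recall. Let $\omega_1,\dots,\omega_g$ be the holomorphic
differentials dual to a basis of $L$. For $n\ge1$ let
\[
\omega_{g+n}=\Bigl(z^{-n-1}+\sum_{k\ge1}q_{nk}z^{k-1}\Bigr)dz
\]
have no other pole and zero periods along $L$. The line $\Vab$ is spanned by the
semi-infinite wedge $\langle\omega|=\cdots\wedge\omega_2\wedge\omega_1$, and
$s(L)=\langle\omega|^{\otimes2}$. The connection is
\begin{equation}\label{connab}
\nabla_X\langle\omega|=X\langle\omega|+\langle\omega|T_{\rm ab}[\xi]
+\tfrac16(\Res\xi S)\langle\omega| .
\end{equation}
For $\xi=\sum a_kz^{k+1}$, the operator $T_{\rm ab}[\xi]$ is the derivation of the
wedge product induced by the Lie derivative $\phi\mapsto d(\xi\phi)$. It is normally
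ordered, which means that its diagonal entries $-na_0$ on the monomials
$z^{-n-1}dz$, $n\ge1$, are subtracted.

\begin{proposition}\label{parallel}
The section $s(L)$ is parallel for the connection defined by $B_L$.
\end{proposition}

\begin{proof}
The $\omega_i$ form a basis of the differentials with poles only at the marked
point, and $\Lie_{\tilde X}$ preserves this space. By the Leibniz rule, the first
two terms of \eqref{connab} multiply $\langle\omega|$ by the normally ordered trace
of $\Lie_{\tilde X}$ in this basis. The rule applies coefficient by coefficient.
Indeed, a given wedge of monomials contains $z^{-n-1}dz$ for all large $n$, and
$\omega_{g+n}$ is the only factor involving that monomial. So each coefficient is a
finite determinant, and all but finitely many factors contribute only their
diagonal entries.

Since $\Lie_{\tilde X}\omega_i$ has zero periods along $L$, the diagonal entries
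vanish for $i\le g$. For $i=g+n$ the entry is the coefficient of $z^{-n-1}dz$ in
$d(\xi\omega_{g+n})$, namely $-na_0-n\sum_kq_{nk}a_{-n-k}$. The normally ordered
trace is thus the finite sum $-\sum_{n,k}nq_{nk}a_{-n-k}$.

Comparing polar parts and periods gives
$B(x,y)=\sum_nn\,\omega_{g+n}(x)\,y^{n-1}dy$. Hence $S=6\sum nq_{nk}z^{n+k-2}$, and
the trace equals $-\frac16\Res\xi S$.
\end{proof}

\begin{corollary}\label{same}
The maps $\Psi\mapsto\Psi\otimes s(L)^{\beta/2}$ form an isomorphism of functors
$V\cong V^\fg_\ell$.
\end{corollary}

\begin{proof}
By Proposition \ref{parallel} they are isomorphisms of vector spaces, for any
$\beta$. They commute with propagation and with transport of structure. The
exponent of the twist is fixed by the requirement that the tensor product
connection not depend on the bidifferential. By \eqref{connab} and the dual of
\eqref{conn}, this means $\beta=c/2$.

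Under a change of Lagrangian the $\omega_{g+n}$ change by holomorphic differentials,
so $s(L)=(\det m)^2s(L')$. A morphism $(\mathrm{id},s)$ acts in the twisting
bundle by the power of this relation. In our trivializations it is therefore
multiplication by $(\det m)^{c/2}$, with the constant phase chosen in accordance
with \eqref{comp}. This is the factor in Definition \ref{defV}.
\end{proof}

\begin{remark}
Two conventions deserve comment. First, the exponent is printed as $-c/2$ in
\cite{AU2}. With the connections as written there and above, it is $+c/2$ which
gives the required cancellation. Second, for the constant phase \cite{AU2} refers
to the literature, in particular \cite{Wa}, whereas Definition \ref{defV} makes it
explicit. The axioms are insensitive to this convention. A pair of real Lagrangians
is a direct sum of pairs of lines. So any other rule which depends only on the real
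symplectic data, and is multiplicative in direct sums, differs from ours by a factor
$a^sb^r$, where $r$ is the rank of $L/L\cap L'$. Both $s$ and $r$ are additive under
disjoint union and unchanged by gluing.
\end{remark}

\section{Sheaf of vacua and gluing}\label{gluing}

Let $\Sib^\#$ be obtained by gluing $k$ ordered pairs $(p_i^-,p_i^+)$ of $\Sib$. Let
$P$ be the set of remaining marked points, labeled by $\lambda$. Until Theorem
\ref{compat} we assume that $P$ has at least three points on each component of
$\Sigma$.

\subsection{The sewn family}
Let $\gF$ be a family on $\Sib$ over a small ball $U$ centered at $t_0$, with
coordinates $z_i^\pm$ at $p_i^\pm$. Choose $r>0$ so that the discs $|z_i^\pm|\le r$
are embedded, disjoint and avoid $P$. For $\tau$ in a small polydisc
$D\subset\C^k$, remove the discs $|z_i^\pm|\le|\tau_i|/r$ and attach the necks
\[
\{(z_i^-,z_i^+):|z_i^\pm|<r,\ z_i^-z_i^+=\tau_i\}.
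\]
This gives a family $\gF^\#$ over $U\times D$, with sections $P$. Its fiber over
$(t,0)$ is $C_t$ with each pair identified to a node. We shall shrink $U$ and $D$
without further mention.

When all $\tau_i>0$, the fiber is obtained by cutting along the circles
$|z_i^\pm|=\sqrt{\tau_i}$ and gluing by $z_i^+=\overline{z_i^-}$. Radial stretching
identifies it with the glued surface, canonically up to isotopy. By continuation,
$\gF^\#$ gives a family on $\Sib^\#$ over $U\times\tilde D$, where $\tilde D$ is the
universal cover of $D\cap\{\tau_1\cdots\tau_k\ne0\}$.

\subsection{The sewing series}
For one variable $\tau$ put $E_\mu(\tau)=\sum_d\tau^{\Delta_\mu+d}e_{\mu,d}$. The
adjointness relations of Section \ref{vacua} give, for $a,b\ge0$,
\begin{align}
\tau^b(\x(a-b)\otimes1)E_\mu&=-\tau^a(1\otimes\x(b-a))E_\mu,\label{E1}\\
\tau^b(T_{a-b}\otimes1)E_\mu&=\tau^a(1\otimes T_{b-a})E_\mu.\label{E2}
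\end{align}
These expressions are divisible by $\tau^{\Delta_\mu+\max(a,b)}$, so they may be
summed over $a,b$ with arbitrary coefficients. Moreover
$(T_0\otimes1)E_\mu=\tau\partial_\tau E_\mu$.

For $\mu=(\mu_1,\dots,\mu_k)$ put $E=\bigotimes_iE_{\mu_i}(\tau_i)$ and
$\tau^\Delta=\prod_i\tau_i^{\Delta_{\mu_i}}$. For
$\Psi\in W(\Sib,\mu,\mu^\dagger,\lambda)$ and $v\in\cH_\lambda$ define
\[
\hPsi(v)=\Psi(E\otimes v)\in\tau^\Delta\,\cO(U)[[\tau]].
\]
We extend $\hPsi$ linearly over holomorphic germs at $(t_0,0)$ by expanding them
in $\tau$. By a \emph{basic field} we mean a coordinate vector field of $U$ or one
of the fields $\tau_i\partial/\partial\tau_i$.

\begin{lemma}\label{formal}
The map $\hPsi$ vanishes on $\fg(\gF^\#)\cH_\lambda$. Each basic field $X$ has a
meromorphic lift to $\gF^\#$ with poles only along $P$. If $\xi_j$ are its
components, then
\begin{equation}\label{ode}
X\hPsi(v)=-\hPsi\Bigl(\sum_{j\in P}T[\xi_j]v\Bigr)+\frac c{12}\,\alpha_X\hPsi(v),
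\qquad v\in\cH_\lambda .
\end{equation}
Here $\alpha_X$ is holomorphic on $U\times D$ and independent of $\mu$ and $\Psi$.
At $\tau=0$ it equals $\sum_{j\in P}\Res\xi_jS_j^L$.
\end{lemma}

\begin{proof}
When considering one neck we write $z,w$ for $z_i^-,z_i^+$. Let $f$ be a function on
the sewn family with poles only along $P$. On the neck, $f=\sum f_{ab}z^aw^b$, with
coefficients depending on $t$ and the other $\tau$'s. Its expansions at $p_i^-$ and
$p_i^+$ are $\sum f_{ab}\tau_i^bz^{a-b}$ and $\sum f_{ab}\tau_i^aw^{b-a}$. So the
Taylor coefficients of $f$ in $\tau$ are meromorphic functions on the original
family, and $\Psi\bigl((\x\otimes f)(E\otimes v)\bigr)=0$. The terms at $p_i^\pm$
cancel by \eqref{E1}, which proves the first claim.

Write $X=X_U+\sum_i\delta_i\tau_i\partial/\partial\tau_i$, with constants
$\delta_i$. This field lifts locally on the total space, since on a neck
$z\partial_z$ lifts $\tau_i\partial/\partial\tau_i$. The vertical vector fields form
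an invertible sheaf, generated on a neck by $z\partial_z-w\partial_w$. Its twist by
$NP$ has vanishing $R^1\pi_*$ for large $N$, because $P$ meets every irreducible
component. Hence a lift $\tilde X$ exists.

On the $i$-th neck we have $\tilde Xz=(\delta_i+h)z$ and $\tilde Xw=-hw$, for some
holomorphic $h=\sum h_{ab}z^aw^b$. The components $\xi_i^\pm$ of $\tilde X$ at
$p_i^\pm$ therefore satisfy
\[
T[\xi_i^-]=\delta_iT_0+\sum h_{ab}\tau_i^bT_{a-b},\qquad
T[\xi_i^+]=-\sum h_{ab}\tau_i^aT_{b-a}.
\]
By \eqref{E2}, the sum of all these operators takes $E$ to $(X-X_U)E$.

Away from the nodes, expand $\tilde X-(X-X_U)=\sum_n\tau^nY_n$. As for $f$, the $Y_n$
are meromorphic vector fields on the original family. The field $Y_0$ lifts $X_U$,
and the others lift $0$. Write out $\nabla^L\Psi=0$ for each $Y_n$ by \eqref{conn},
multiply by $\tau^n$, add, and evaluate on $E\otimes v$. The result is
\[
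X_U\hPsi(v)=-(X-X_U)\hPsi(v)-\hPsi\Bigl(\sum_{j\in P}T[\xi_j]v\Bigr)
+\frac c{12}\alpha_X\hPsi(v),
\]
where $\alpha_X$ is the sum of the $\Res\xi S^L$ over $P$ and all the $p_i^\pm$. The
terms at $p_i^\pm$ are integrals over the circles $|z_i^\pm|=r/2$, so they are
holomorphic in $(t,\tau)$. They vanish at $\tau=0$, where $\xi_i^\pm$ has no pole.
\end{proof}

\begin{lemma}\label{converge}
The series $\tau^{-\Delta}\hPsi$ converges to a section of
$\cV^\dagger_\lambda(\gF^\#)$ near $(t_0,0)$. As $\Psi$ runs through bases of all the
$W(\Sib,\mu,\mu^\dagger,\lambda)$, these sections give a basis of the vacua of every
nearby fiber.
\end{lemma}

\begin{proof}
By coherence, finitely many $v_a\in\cH_\lambda$ generate the stalk of
$\cV_\lambda(\gF^\#)$ at $(t_0,0)$. Put $y=(\tau^{-\Delta}\hPsi(v_a))_a$. Lemma
\ref{formal} gives $\sum_i\tau_i\,\partial y/\partial\tau_i=Ay$ for a holomorphic
matrix $A$. For the homogeneous parts in $\tau$ this reads
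$ny_n=\sum_{e\le n}A_{n-e}y_e$. Take supremum norms on a small closed polydisc, where
$\|A_n\|\le N$ for all $n$ by Cauchy's estimate. For $n\ge2N$ we get
$\|y_n\|\le\sum_{e<n}\|y_e\|$. So $\|y_n\|=O(2^n)$, and $y$ converges for small
$\tau$. Thus $\tau^{-\Delta}\hPsi$ is a homomorphism from the stalk to the ring of
holomorphic germs. By coherence it extends to a neighborhood.

Together these sections define a map from $\cV_\lambda(\gF^\#)$ to a free sheaf. It
is bijective on the fiber at $(t_0,0)$, by Theorem \ref{TUY}(3) applied $k$ times. By
Nakayama's lemma it is surjective near this point, so it splits. Its kernel then has
zero fiber, and vanishes.
\end{proof}

\subsection{The gluing isomorphism}
For a single curve $C$ with coordinates on $\Sib$, let $C_\tau$ denote the sewn
curves.

\begin{theorem}\label{glue}
There is an isomorphism
\[
I:\bigoplus_\mu W(\Sib,\mu,\mu^\dagger,\lambda)\to W(\Sib^\#,\lambda)
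\]
with the following properties, for every $C$ and every $\Psi$ in one of the summands.
\begin{enumerate}
\item On the curves $C_\tau$ we have $I\Psi=u\hPsi$, where $u$ is holomorphic near
$\tau=0$ and $u(0)=1$.
\item Suppose $\Phi\in W(\Sib^\#,\lambda)$ has the value $u'(\tau)\hPsi$ at $C_\tau$
for small positive $\tau$, where the scalars $u'(\tau)$ tend to $1$ as $\tau\to0$.
Then $\Phi=I\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{converge} the two sides have the same dimension, and we may assume it
is not zero. Consider a family $\gF$ as above. Comparing \eqref{ode} with
\eqref{conn} we find $\nabla^{L^\#}\hPsi=\theta\,\hPsi$ on $U\times\tilde D$, where the
one-form $\theta$ is given on basic fields by
\[
\theta(X)=\frac c{12}\Bigl(\alpha_X-\sum_{j\in P}\Res\xi_jS_j^{L^\#}\Bigr).
\]
By Lemmas \ref{formal} and \ref{degen}(1), these functions are holomorphic on
$U\times D$ and vanish on $U\times\{0\}$.

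Since $\nabla^{L^\#}$ is flat and some $\hPsi$ is nowhere zero, $d\theta=0$. Put
$\theta_i=\theta(\tau_i\partial/\partial\tau_i)$. Then
$X\theta_i=\tau_i\,\partial\theta(X)/\partial\tau_i$ for every basic $X$. So
$\theta_i$ is constant along $\tau_i=0$, and hence zero there. Thus $\theta$ is a
closed holomorphic form on $U\times D$, whose pullback to $U\times\{0\}$ vanishes. It
follows that $\theta=-d\log u$ for a holomorphic unit $u$ equal to $1$ on
$U\times\{0\}$.

The section $u\hPsi$ is parallel, so it defines an element $I\Psi$ of
$W(\Sib^\#,\lambda)$. By Lemma \ref{converge}, $I$ is an isomorphism, and it
satisfies (1) for all fibers of $\gF$.

For any one curve, (1) implies (2). Indeed, evaluation at $C_\tau$ is injective, so
$\Phi=(u'(\tau)/u(\tau))\,I\Psi$, and we let $\tau\to0$. Hence $I$ is determined by any
single fiber, and is locally constant as that fiber moves in a family. Now
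$\cT_{\Sib}$ is connected, and coordinates inducing the same tangent vectors are joined
by a family. So $I$ is independent of all choices.
\end{proof}

\begin{theorem}\label{compat}
For every marked surface, $I$ induces an isomorphism
$\bigoplus_\mu V(\Sib,\mu,\mu^\dagger,\lambda)\to V(\Sib^\#,\lambda)$, and these
isomorphisms have the properties required in MF2.
\end{theorem}

\begin{proof}
Formation of $\hPsi$ commutes with inserting $|0\rangle$ at an extra point. So $I$
commutes with propagation, by Theorem \ref{glue}(2). An auxiliary set for $\Sib$ is
also one for $\Sib^\#$, and hence $I$ is defined on $V$ for all $\Sib$. To check its
properties we may add an auxiliary set.

\emph{Disjoint unions and gluing maps.} If $\Psi'$ belongs to a further component
which is not glued, then $I\Psi\otimes\Psi'$ is $u$ times the sewing series of
$\Psi\otimes\Psi'$. So it equals $I(\Psi\otimes\Psi')$. The gluing map enters only
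through the identification of $C_\tau$ with the glued surface, and for two gluing maps
these identifications differ by the canonical isotopy class.

\emph{Morphisms.} By construction $I$ commutes with $f_*$ and with $\kappa^s$. Let
$L'$ be a second Lagrangian, with gluing isomorphism $I'$. Put
$\vartheta=\vartheta(L,L')$ and $\vartheta^\#=\vartheta(L^\#,L'^\#)$. At $C_\tau$, the
parallel section $e^{c\vartheta^\#/2}I\Psi$ is the sewing series of
$e^{c\vartheta/2}\Psi$ multiplied by
\[
u(\tau)\exp\bigl(\tfrac c2(\vartheta^\#(C_\tau)-\vartheta(C))\bigr).
\]
This tends to $1$ by Lemma \ref{degen}(2). Hence
$e^{c\vartheta^\#/2}I\Psi=I'(e^{c\vartheta/2}\Psi)$, and gluing commutes with all three
factors of $V(f,s)$.

\emph{Two gluings.} Let $I_1,I_2$ glue one pair each, and let $I_{12}$ glue both at
once. Let $\hPsi$ be the double series, which converges by Lemma \ref{converge}. Then
$I_{12}\Psi=u_{12}(\tau_1,\tau_2)\hPsi$. Fix a small $\tau_1>0$, and apply Theorem
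\ref{glue}(1) first to $C$ and then to $C_{\tau_1}$. For small $\tau_2$ this gives
$I_2I_1\Psi=u_1(\tau_1)u_2(\tau_1,\tau_2)\hPsi$, with $u_1(0)=u_2(\tau_1,0)=1$. As
evaluation is injective,
\[
I_2I_1\Psi=\frac{u_1(\tau_1)\,u_2(\tau_1,\tau_2)}{u_{12}(\tau_1,\tau_2)}\;I_{12}\Psi .
\]
Let $\tau_2\to0$ and then $\tau_1\to0$. We get $I_2I_1=I_{12}$, and by symmetry
$I_1I_2=I_{12}$.
\end{proof}

\section{Verification of the axioms}\label{verification}

\begin{theorem}[Andersen--Ueno]
For every simple Lie algebra $\fg$ and every positive integer $\ell$, the functor
$V^\fg_\ell$ is a modular functor.
\end{theorem}

\begin{proof}
By Corollary \ref{same} it suffices to consider $V$. Its values are isomorphic to
spaces of vacua, so they are finite dimensional. Axiom MF1 is \eqref{union}, and MF2
is Theorem \ref{compat}. For the empty surface, Teichm\"uller space is a point and
$\cH_\lambda=\C$, which gives MF3. Finally, MF4 and MF5 follow from parts (2) and (5)
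of Theorem \ref{TUY}.
\end{proof}

\section{Appendix. Normalized differentials on the sewn family}

The following lemma is classical; compare \cite[Chapter III]{Fay}. We use the notation
of Section \ref{gluing}.

\begin{lemma}\label{degen}\leavevmode
\begin{enumerate}
\item For $j\in P$, each Taylor coefficient of $S_j^{L^\#}$ extends holomorphically to
a neighborhood of $\tau=0$ in $U\times D$. At $\tau=0$ it equals the corresponding
coefficient of $S_j^L$.
\item $\vartheta(L^\#,L'^\#)(C_\tau)\to\vartheta(L,L')(C)$ as $\tau\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in P$ and $N\ge1$. On each fiber of $\gF^\#$, consider the sections of the
dualizing sheaf with a pole of order at most $N$ at $p$. By Riemann--Roch and duality
they form a space of dimension $\operatorname{rank}L^\#+N-1$. So they form a vector
bundle over $U\times D$, by Grauert's theorem. They have no residue at $p$.

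Taking periods along $L^\#$ and the polar part at $p$ defines a map from this bundle
to the trivial bundle $\Hom(L^\#,\C)\oplus\C^{N-1}$. It is holomorphic over all of
$U\times D$, since $L^\#$ is generated by cycles staying away from the nodes, among
them the circles $|z_i^-|=r/2$. At $\tau=0$, a section with zero periods along $K$ has
no poles at the nodes, so it is a differential on $C_t$ with a pole only at $p$. Such a
differential is determined by its polar part and its periods along $L$. The map is
therefore injective at $\tau=0$, and hence an isomorphism nearby.

Consequently, the differential with a given polar part and given periods
$\rho\in\Hom(L,\C)\subset\Hom(L^\#,\C)$ depends holomorphically on $(t,\tau)$. At
$\tau=0$ it is the differential on $C_t$ with the same data.

The coefficient of $y^{n-1}dy$ in $B(x,y)$ at $p_j$ is the differential with polar part
$nx^{-n-1}dx$ and $\rho=0$. Each Taylor coefficient of $S_j$ is a finite linear
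combination of Laurent coefficients of these differentials. This proves (1).

For (2), the map $m^\#$ of the pair $(L^\#,L'^\#)$ is the identity on $K$. It induces a
map $m_\tau:L'\otimes\C\to L\otimes\C$ with $|\det m_\tau|=|\det m^\#|$. For $x\in L'$,
the number $\rho(m_\tau x)$ is the period along a lift of $x$ of the holomorphic
differential with periods $\rho$. Hence $m_\tau\to m$. The intersection pairing of
$L^\#$ with $L'^\#$ factors through that of $L$ with $L'$, and
$L'^\#/L^\#\cap L'^\#=L'/L\cap L'$. On this space $Q^\#(x,y)=(m_\tau x)\cdot y$
converges to $Q(x,y)$. So both the real and the imaginary part of $\vartheta$ converge.
\end{proof}

\end{document}
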